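# Determining the code distance of constant-rate XYZ product codes through chain complexes over a polynomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XYZ product turns three classical codes into a quantum stabilizer code. Leverrier, Apers and Vuillot conjectured that it yields low-density parity-check codes of length $N$ with constant rate and distance $\Theta(N^{2/3})$. In this paper we prove the conjecture, for every rate below one. We represent logical operators as cycles of a chain complex over $\mathbb F_2[t]$, and we use three random expanders of widely separated constant degrees as the classical codes. We also show that the Chamon code with block lengths $L-1,L,L+1$, which has been offered as numerical evidence for the conjecture, has distance at most $8L$.

## I. Introduction

Reliable quantum computing needs error correction, and quantum stabilizer codes (QSCs) [1] are the standard way to provide it. The number of errors a QSC corrects is set by its code distance, which is NP-hard to compute [2]. One logical operator certifies an upper bound on the distance. A lower bound has to exclude all light logical operators at once.

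Among low-density parity-check (LDPC) codes, the hypergraph product of two classical codes reaches constant rate and distance $\Theta(N^{1/2})$ [3]. Constructions based on group actions reach linear distance [4,5]. The XYZ product, introduced by Maurice [6], takes three arbitrary classical codes and uses no group action. Its natural logical operators are two-dimensional, which led Leverrier, Apers and Vuillot [7] to conjecture that some instances have constant rate and distance $\Theta(N^{2/3})$. They proved the bound $\Omega(N^{1/3})$ for a class of instances encoding one qubit, and noted that even $\omega(N^{1/3})$ appeared difficult. The distance is posed as an open problem in Ref. [8], and the conjecture is still listed as such in Ref. [9].

Later work has concentrated on the Chamon code [10], the XYZ product of three repetition codes. Liang *et al.* [11] developed a Monte Carlo method for bounding distances from above. For block lengths $L-1,L,L+1$ with $L=3,4,5$ they found the bound $L(L-1)$, and read this as support for the conjecture. Zhao, Wu and Guo [12] stated that the distance is $\min_{i\ne j}n_in_j$ for pairwise coprime block lengths $n_i$. However, the flexible strings of Bravyi, Leemhuis and Terhal [13] limit the Chamon code to distance $O(N^{1/2})$, as explained in Ref. [7]. Other classical codes are therefore needed.

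In this paper we prove the conjecture. For every integer $r\ge3$ and all large $m$, we obtain an LDPC XYZ product code with
$$N=(r^3+3r)m^3,\qquad k\ge(r-1)^3m^3,\qquad d=\Theta(N^{2/3}).$$
First, we rewrite the code as a tensor product of three complexes over $\mathbb F_2[t]$. Second, we move any light cycle onto axis-parallel lines, at a constant-factor cost in weight. Third, we show for random classical codes that if $\ell$ lines remain, each costs $\Omega(N^{2/3}/\ell)$.

Several ingredients come from earlier work. The polynomial complex is a homological form of the tensor Sylvester equation of Ref. [7], and tensor products over a ring underlie lifted product codes [4]. Vertex expansion is used to control small chains in product-like complexes in Refs. [14–16]. Our closure operation is of a kind familiar from proof complexity [17] and product expansion [18]. Zeros of polynomials are counted by the footprint argument [19]. We prove each of these tools in the form needed here.

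Sect. II recalls QSCs and the XYZ product. Sect. III develops the lower bound. Sect. IV gives the resulting code parameters and treats the Chamon code, and Sect. V concludes.

## II. Preliminaries

### A. Quantum stabilizer code

A QSC on $N$ qubits is the joint $+1$ eigenspace of commuting Pauli operators. If $N-k$ of them are independent, it encodes $k$ qubits. The signs of dependent generators can always be chosen consistently and do not affect the parameters, so we ignore phases.

A logical operator is a Pauli operator that commutes with all generators and is not a product of generators. The code distance $d$ is the least weight $wt(E)$ of a logical operator $E$. A family is LDPC if the generator weights and the number of generators acting on each qubit are bounded.

### B. XYZ product code

Let $H_i$ be a binary $m_i\times n_i$ matrix for $i=1,2,3$. Its Tanner graph has a vertex set $V_i$, consisting of $n_i$ bits and $m_i$ checks, and adjacency matrix
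$$D_i=\begin{pmatrix}0&H_i^T\\H_i&0\end{pmatrix}.$$
We let $D_i$ act on the $i$th coordinate of arrays indexed by $V_1\times V_2\times V_3$, so that the three $D_i$ commute. A *line in direction $i$* of an array is the vector obtained by fixing the other two coordinates. We write $\delta_v$ for the unit vector at $v$.

Call a cell of $V_1\times V_2\times V_3$ even or odd according to how many of its coordinates are checks. The XYZ product code [6,7] has a qubit at each even cell, and a generator
$$g_v=X^{D_1\delta_v}\,Y^{D_2\delta_v}\,Z^{D_3\delta_v}$$
at each odd cell $v$. Counting cells gives
$$N=n_1n_2n_3+m_1m_2n_3+m_1n_2m_3+n_1m_2m_3,\qquad k\ge\prod_i(n_i-m_i).\tag{1}$$

For a Pauli operator $E$, let $z_1,z_2,z_3$ be the indicator arrays of the qubits on which $E$ anticommutes with $X,Y,Z$ respectively. The map $E\mapsto z(E)=(z_1,z_2,z_3)$ is an isomorphism onto the triples that are supported on even cells and satisfy $z_1+z_2+z_3=0$. The three arrays have $2\,wt(E)$ nonzero entries in total.

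The syndrome of $E$ is $D_1z_1+D_2z_2+D_3z_3$. The product of the generators selected by a binary array $s$ on the odd cells has
$$z=\big((D_2+D_3)s,\ (D_1+D_3)s,\ (D_1+D_2)s\big).\tag{2}$$

## III. Determining the lower bound of code distance

This section first expresses logical operators as polynomial cycles and constructs the classical codes. It then gives a local decoding step and an algorithm that uses this step to move a cycle onto lines. Finally, it shows that a light cycle of that form is trivial.

### A. Polynomial representation

Let $R=\mathbb F_2[t]$. For an array $f=\sum_jf^{(j)}t^j$ over $R$, let $|f|$ be its number of nonzero entries, and put
$$\|f\|=\sum_j16^j\,|f^{(j)}|.$$
This norm is subadditive and submultiplicative, and $|f|\le\|f\|$. The norm of a tuple of arrays is the sum of their norms.

**Definition 1 (Polynomial complex).** Put $A_i=D_i+tI$. Let $\mathfrak C_i$ be the complex $R^{V_i}\xrightarrow{A_i}R^{V_i}$ in degrees $1$ and $0$, and let $\mathfrak C=\mathfrak C_1\otimes_R\mathfrak C_2\otimes_R\mathfrak C_3$.

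Explicitly, a 1-chain is a triple of arrays $z=(z_1,z_2,z_3)$, and a 2-chain is a triple $s=(s_{12},s_{13},s_{23})$. With $s_{ji}=s_{ij}$,
$$\partial z=\sum_iA_iz_i,\qquad(\partial s)_i=\sum_{j\ne i}A_js_{ij}.$$
In $z_i$, the $i$th coordinate indexes a column of $A_i$, and the other two coordinates index rows. A *cycle* is a 1-chain with $\partial z=0$, and a *boundary* is a 1-chain of the form $\partial s$. Two cycles are *homologous* if they differ by a boundary.

**Lemma 1.** If $E$ is a logical operator, then $z(E)$ is a cycle of norm $2\,wt(E)$ and is not a boundary.

*Proof.* We have $\partial z=\sum_iD_iz_i+t\sum_iz_i=0$. Suppose that $z=\partial s$. Adding $(A_3q,A_2q,A_1q)$ to $s$ does not change $\partial s$. Since $A_3$ is monic in $t$, division with remainder lets us assume that $s_{12}$ is binary.

Then $A_3s_{13}=z_1+A_2s_{12}$ has degree at most one. So $s_{13}$ is binary, and comparing coefficients of $t$ gives $s_{13}=s_{12}$. In the same way $s_{23}=s_{12}$. Hence $z$ has the form (2) with the array $s_{12}$.

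The even cells of $s_{12}$ contribute only to odd cells, where $z$ vanishes, so they can be dropped. Thus $E$ is a product of generators, a contradiction. ∎

### B. Admissible classical codes

From now on we fix an integer $r\ge3$ and put $K=2r$. All parity-check matrices have size $m\times rm$, so each Tanner graph has $n=(r+1)m$ vertices, and $m$ is large.

Let $\Gamma(u)$ be the set of neighbors of $u$. Put $\Gamma[u]=\Gamma(u)\cup\{u\}$ and $\Gamma[U]=\bigcup_{u\in U}\Gamma[u]$. Thus $\Gamma[u]$ is the support of column $u$ of $A=D+tI$.

**Definition 2 (Admissible matrix).** A matrix is $(\Delta,\alpha,\beta)$-admissible if its Tanner graph has the following properties.

- **(A1)** $\Delta\le|\Gamma(u)|<K\Delta$ for every vertex $u$.
- **(A2)** $|\Gamma[U]|\ge\sum_{u\in U}|\Gamma[u]|-5|U|$ whenever $|U|\le\alpha n$.
- **(A3)** $\|y\|\cdot|Ay|\ge\beta n^2$ for every $y\in R^V$ with $|y|>\alpha n$.

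Let $c_v$ be the number of $u\in U$ with $v\in\Gamma[u]$. Then (A2) says that $\sum_v\max(c_v-1,0)\le5|U|$. Hence, for $|U|\le\alpha n$ and any $T\subseteq V$,
$$\sum_{u\in U}|\Gamma[u]\cap T|\le|T|+5|U|,\tag{3}$$
$$\sum_{u\in U}\big|\Gamma[u]\cap\Gamma[U\setminus\{u\}]\big|\le10|U|.\tag{4}$$

Property (A3) expresses that a sparse vector which spreads under repeated application of $D$ cannot soon become sparse again.

**Proposition 1.** For every integer $\Delta\ge1000$ and every sufficiently small $\alpha>0$, there is $\beta>0$ such that $(\Delta,\alpha,\beta)$-admissible matrices exist for all large $m$.

*Proof.* **Step 1: expansion.** Give every bit $\Delta+4$ half-edges and every check $r(\Delta+4)$ half-edges, and match the two sides uniformly at random. Take a set of $j\le m/2$ vertices on one side and expose its half-edges one at a time. Each hits a previously hit vertex with conditional probability $O(j/n)$. So $2j$ such repeats occur with probability at most $(C_1j/n)^{2j}$, for a constant $C_1$.

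There are at most $(en/j)^j$ sets of size $j$. The probability that some one-sided set of size $j\le\alpha n$ has $2j$ repeats is therefore at most $\sum_{j\ge1}(eC_1^2\alpha)^j$, which is less than one for small $\alpha$.

Fix an outcome with no such set, and merge parallel edges. All degrees are now at least $\Delta+2$. The two sides have disjoint neighborhoods, so
$$\sum_{u\in U}|\Gamma(u)|-\Big|\bigcup_{u\in U}\Gamma(u)\Big|\le2|U|\qquad\text{for all }|U|\le\alpha n.$$

Next fix an oriented cycle $\mathcal O$ of length $2m$ in the complete bipartite graph, passing through all the checks. Independently make each edge of $\mathcal O$ present or absent with probability $1/2$, and leave all other edges unchanged. Each new $\Gamma[u]$ arises from the old $\Gamma(u)$ by at most two deletions and at most three insertions. Deletions do not increase the left side above, and each insertion increases it by at most one. So (A1) and (A2) hold for every outcome.

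**Step 2: a fixed right-hand side.** Put $\gamma=\alpha/(12K\Delta)$. Fix $1\le J<m$ and a vector $\rho\in R^V$ with $\deg\rho\le J$ and $|\rho|\le\alpha n/4$. We claim that
$$\Pr\big[\rho=Ay\text{ for some }y\text{ with }|y|\ge\alpha n/2\big]\le J\exp\!\big(-\gamma n\,2^{-J}J^{-4}\big).\tag{5}$$

Define $x_0=0$ and $x_{\tau+1}=Dx_\tau+\rho^{(J-\tau)}$ for $0\le\tau\le J$. Let $\Sigma_\tau$ be the set of vertices of $\mathcal O$ lying in the support of one of $x_0,\dots,x_\tau$. We reveal the random edges gradually. To compute $x_\tau$, we reveal only those incident to $\Sigma_{\tau-1}$.

Call a vertex $v\in\mathcal O$ *fresh at time $\tau$* if $x_\tau(v)=1$ and the arc $v,v+1,\dots,v+J$ of $\mathcal O$ avoids $\Sigma_{\tau-1}$. The edges of this arc are still unrevealed when $x_\tau$ has been computed.

Suppose that the event in (5) occurs. Comparing coefficients gives $y=\sum_{\tau=1}^Jx_\tau t^{J-\tau}$ and $x_{J+1}=0$. A vertex of $\operatorname{supp}y$ outside $\mathcal O$ is a bit, so it lies in $\operatorname{supp}\rho$ or has a neighbor in $\Sigma_J$. Thus $|y|\le|\rho|+K\Delta|\Sigma_J|$, which gives $|\Sigma_J|\ge3\gamma n$.

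By induction on $\tau$, each vertex of $\Sigma_\tau$ is at most $(\tau-1)J$ steps behind a vertex that was fresh at some time up to $\tau$. So at least $3\gamma n/J^2$ vertices are fresh at some time $\tau\le J$, and at least $3\gamma n/J^3$ are fresh at the same time. Each arc meets at most $3J$ arcs, including itself. Hence at some time $\tau\le J$ there are $\mu\ge\gamma n/J^4$ fresh vertices with pairwise vertex-disjoint arcs.

Now fix $\tau$, condition on a revealed history that has such arcs, and select them from that history. Put $\lambda=J+1-\tau$. Treat the indicators of the first $\lambda$ edges of each arc as free variables, and condition on all other edges. We have
$$x_{J+1}=D^\lambda x_\tau+\sum_{j<\lambda}D^j\rho^{(j)}.$$
For a selected vertex $v$, write $x_{J+1}(v+\lambda)$ as a multilinear polynomial in the free variables. A monomial of degree $\lambda$ can only come from a walk that ends at $v+\lambda$ and consists of $\lambda$ distinct free edges. The only such walk follows the arc from $v$. So the polynomial is the product of the $\lambda$ variables of this arc, plus terms of lower degree.

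On the common zero set of these $\mu$ polynomials, a monomial containing all variables of some arc equals a polynomial of lower degree. The functions on the zero set are therefore spanned by the other $(2^\lambda-1)^\mu$ multilinear monomials, and the zero set has at most that many points. The conditional probability that $x_{J+1}=0$ is thus at most $(1-2^{-\lambda})^\mu\le\exp(-\mu2^{-J})$. Summing over $\tau$ proves (5).

**Step 3: the union bound.** Let $\sigma_0\le\alpha/(8K\Delta)$ be a small positive constant. For each integer $1\le\ell\le\sigma_0n$, put
$$\sigma=\ell/n,\qquad J=\lceil\tfrac12\log_2(1/\sigma)\rceil.$$
There are $\exp(O(n\sigma\log(1/\sigma)))$ vectors $\rho$ with $\deg\rho\le J$ and $|\rho|\le2K\Delta\ell$, while $2^{-J}\ge\sqrt\sigma/2$. If $\sigma_0$ is small enough, the probability that the event in (5) occurs for one of these vectors is at most $\exp(-n\sigma^{2/3})\le\exp(-n^{1/3})$. For large $n$ we can therefore fix an outcome in which it occurs for no $\ell$.

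We verify (A3) with $\beta=\alpha\sigma_0$. Suppose that $|y|>\alpha n$ and $\|y\|\,\ell<\beta n^2$, where $\ell=|Ay|$. Since $A$ is injective and $\|y\|>\alpha n$, we have $1\le\ell\le\sigma_0n$. Take $\sigma$ and $J$ as above.

At most $16^{-J}\|y\|\le\sigma^2n^2/\ell=\ell$ entries of $y$ have degree at least $J$. Setting them to zero gives a vector $y'$ with $|y'|\ge\alpha n/2$, $\deg Ay'\le J$ and $|Ay'|\le2K\Delta\ell$. This is one of the excluded events. ∎

### C. Local decoding

The next lemma is the basic weight-reduction step. It requires each line to be light, but places no limit on the total weight.

Consider a graph satisfying (A1) and (A2), with $\alpha n\ge2$. Let $B,W\subseteq V$ be such that every $u\in B$ has at least $\Delta/2$ neighbors in $W$. Let $\bar D$ be the $W\times B$ submatrix of $D$.

Let $\mathcal P$ and $\mathcal Q$ be index sets with positive weights $\omega$. Let $b$ be a binary $\mathcal Q\times\mathcal P$ matrix with finite columns such that, for some $\Lambda\ge1$,
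$$\sum_pb_{qp}\le\Lambda,\qquad\sum_qb_{qp}\,\omega(q)\le\Lambda\,\omega(p).$$
For a finitely supported binary array $x$ on $B\times\mathcal Q$, write $x_q=x(\cdot,q)$ and $\|x\|=\sum_q\omega(q)|x_q|$. We use the same notation for the other arrays in this subsection.

**Lemma 2.** For $0<\eta<1$ there is a number $\Delta_*(\Lambda,\eta)$ such that the following holds when $\Delta\ge\Delta_*$. Let $x$ on $B\times\mathcal Q$ and $y$ on $W\times\mathcal P$ satisfy $|x_q|,|y_p|\le\alpha n/(\Lambda+1)$ for all $p,q$. Put $e=\bar Dx+by$. Then there is a random binary array $s$ on $B\times\mathcal P$ with
$$\mathbb E|s_p|\le\frac{4|y_p|}{\Delta}\ \text{ for all }p,\qquad\Delta\,\mathbb E\|x+bs\|\le2\|e\|+\eta\big(\Delta\|x\|+\|y\|\big).$$

*Proof.* For $u\in B$ put $c(u,p)=|\Gamma(u)\cap\operatorname{supp}y_p|$, and let $U_p=\{u:c(u,p)\ge10\}$. For $U\subseteq U_p$ with $|U|\le\alpha n$, inequality (3) gives
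$$10|U|\le\sum_{u\in U}c(u,p)\le2|y_p|.\tag{6}$$
So $U_p$ has no subset of size $\lfloor\alpha n\rfloor$, and (6) holds for $U=U_p$.

Let $M=\lceil16\Lambda^2/\eta\rceil$, and consider the $M$ intervals $[10M^j,10M^{j+1})$ with $0\le j<M$. By (6), one of them, say $[\theta,M\theta)$, satisfies
$$\sum_{(u,p):\ \theta\le c(u,p)<M\theta}\omega(p)\,c(u,p)\le2\|y\|/M.\tag{7}$$
Call $(u,p)$ *dense* if $c(u,p)\ge M\theta$. For each $u\in B$ choose $\pi(u)$ uniformly from $\Gamma(u)\cap W$. Put $s(u,p)=y(\pi(u),p)$ if $(u,p)$ is dense, and $s(u,p)=0$ otherwise. The first claim follows from (6).

Call $(u,q)$ *active* if $x(u,q)=1$, or if $b_{qp}=1$ for some dense $(u,p)$. The array $x+bs$ vanishes at all other pairs. By (6), each $q$ belongs to at most $\alpha n$ active pairs, and
$$a:=\sum_{(u,q)\text{ active}}\omega(q)\le\|x\|+\frac{2\Lambda\|y\|}{M\theta}.$$

For an active pair, with $v=\pi(u)$, the definition of $e$ gives
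$$(x+bs)(u,q)=e(v,q)+\sum_{u'\ne u}\bar D_{vu'}\,x(u',q)+\sum_{p:\ (u,p)\text{ not dense}}b_{qp}\,y(v,p).$$
Consider the triples $(u,q,v)$ with $(u,q)$ active and $v\in\Gamma(u)\cap W$, each counted with weight $\omega(q)$.

- By (3), the first term is nonzero on triples of total weight at most $\|e\|+5a$.
- By (4), the second term is nonzero on weight at most $10a$.
- The third term is nonzero on weight at most $\Lambda\theta a+2\Lambda\|y\|/M$. The first summand covers the pairs with $c(u,p)<\theta$, and (7) covers the other non-dense pairs.

Each $v$ is chosen with probability at most $2/\Delta$, and $15\le2\Lambda\theta$. Therefore
$$\frac\Delta2\,\mathbb E\|x+bs\|\le\|e\|+3\Lambda\theta a+\frac{2\Lambda\|y\|}M\le\|e\|+3\Lambda\theta\|x\|+\frac{8\Lambda^2\|y\|}M.$$
The lemma follows with $\Delta_*=60\Lambda M^M/\eta$. ∎

We now fix the classical codes. Put $C=33K$, $\eta=1/(24C^3)$ and $\Delta_4=1$. For $i=3,2,1$, in this order, choose integers
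$$\Lambda_i=16K\Delta_{i+1},\qquad\Delta_i\ge\Delta_*(\Lambda_i,\eta).\tag{8}$$
Then $\Delta_1>\Delta_2>\Delta_3\ge\max(1000,16/\eta)$. By Proposition 1, there are common constants $\alpha,\beta>0$ such that a $(\Delta_i,\alpha,\beta)$-admissible matrix $H_i$ exists for each $i$ and all large $m$.

In the rest of this section, the constants in $O(\cdot)$ depend only on these fixed parameters. They do not depend on $m$ or on the small number $\varepsilon$ used below.

### D. Algorithm

Lemma 2 does not apply to heavy lines. We set such lines aside by passing to a quotient complex, which must keep enough of its edges.

**Definition 3 (Closed sets and pieces).** A set $S\subseteq V_i$ is *closed* if every vertex $u$ satisfies $\Gamma[u]\subseteq S$ or $|\Gamma[u]\cap S|<10$. For closed $S$, put $S^\circ=\{u:\Gamma[u]\subseteq S\}$. The *inner piece* $\mathfrak C_i(S)$ is the subcomplex $R^{S^\circ}\to R^S$ of $\mathfrak C_i$. The *outer piece* is the quotient $\mathfrak C_i/\mathfrak C_i(S)$.

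The map of either piece is a submatrix of $A_i$, which we again denote by $A_i$. Each of its column vertices has at least $\Delta_i/2$ neighbors among its row vertices, as Lemma 2 requires. It also satisfies $\|A_if\|\le2K\Delta_i\|f\|$.

The sets $\emptyset$ and $V_i$ are closed, and so is any intersection of closed sets. Hence every set has a smallest closed superset, its *closure*.

**Lemma 3.** If $|S|\le\alpha n$, the closure of $S$ has at most $(1+K\Delta_i)|S|$ elements.

*Proof.* While some vertex $u$ violates closedness, add $\Gamma[u]$ to the set. This process ends at the closure, and each step adds at most $|\Gamma[u]|-10$ elements. Let $U$ be the set of vertices used in the first $j\le\alpha n$ steps. By (A2),
$$\sum_{u\in U}|\Gamma[u]|-5j\le|\Gamma[U]|\le|S|+\sum_{u\in U}|\Gamma[u]|-10j.$$
So $j\le|S|/5<\lfloor\alpha n\rfloor$, and the process stops within $|S|/5$ steps. ∎

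In the following algorithm, a line in direction $i$ is *heavy* if it has more than $\alpha n/(\Lambda_i+1)$ nonzero entries.

> **Algorithm 1: Removing a cycle from a product of pieces**
>
> **Input:** closed sets $S_1,S_2,S_3$; a tensor product of corresponding pieces, at least two of them outer; a cycle $z$ of this product.
>
> While $z\ne0$, do the following for $i=1,2,3$.
>
> 1. For every heavy line in direction $i$ of a component of $z$, choose $j\ne i$ such that piece $j$ is outer. Add $\Gamma[v]$ to $S_j$, where $v$ is the $j$th coordinate of the line.
> 2. Replace each $S_j$ by its closure, and project $z$ to the new product of pieces.
> 3. Apply Lemma 2 in direction $i$ to $x=z_i$ and $y=(z_j)_{j>i}$. Choose an outcome $s=(s_{ij})_{j>i}$ satisfying (9) below, and replace $z$ by $z+\partial s$.
>
> **Output:** the final sets $S_j$ and the sum of all the chains $s$, extended by zero to the input complex.

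**Lemma 4.** Let $\varepsilon>0$ be sufficiently small. If $\|z\|\le\varepsilon n^2$ and all $|S_j|\le\varepsilon n$, then Algorithm 1 terminates. The output sets have size $O(\varepsilon n)$, and the output chain $s$ has norm $O(\|z\|)$. The cycle $z+\partial s$ projects to zero in the final product of pieces.

*Proof.* Put $w_j=\Delta_j\|z_j\|$ and $w=w_1+w_2+w_3$. The projection in step 2 is a chain map that only deletes entries, so it increases no $w_j$. It deletes every heavy line in direction $i$, because $v$ now lies in both $S_j$ and $S_j^\circ$.

In step 3 we regard polynomial arrays as binary arrays. An index in $\mathcal P$ or $\mathcal Q$ records the component, the two coordinates other than the $i$th, and an exponent $l$ of $t$. Its weight is $16^l$, so the two meanings of $\|\cdot\|$ agree. The matrix $b$ is given by $by=\sum_{j>i}A_jz_j$, and it satisfies the hypotheses of Lemma 2 with $\Lambda=\Lambda_i$. For $i=3$ the set $\mathcal P$ is empty.

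The new $z_i$ is $x+bs$, and the new $z_j$ for $j>i$ is $z_j+A_is_{ij}$. Since $z$ is a cycle, $e$ is the sum of $\sum_{j<i}A_jz_j$ and the contribution of the diagonal entries $t$ to $A_iz_i$. Thus
$$\|e\|\le2K\sum_{j<i}w_j+16\|z_i\|\le2K\sum_{j<i}w_j+\eta w.$$

By Markov's inequality, there is an outcome in which $\|x+bs\|$ and the at most two norms $\|s_{ij}\|$ are all at most four times their means. Writing primes for the new values, this outcome satisfies
$$w_i'\le C\Big(\sum_{j<i}w_j+\eta w\Big),\qquad\|s_{ij}\|\le\frac{16\|z_j\|}{\Delta_i},\qquad w_j'\le Cw_j\quad(j>i).\tag{9}$$
The $w_j$ with $j<i$ do not change, so $w'\le2Cw$.

Suppose that a pass through $i=1,2,3$ starts with total $w$. Applying (9) three times, the pass ends with
$$w_1\le C\eta w,\qquad w_2\le3C^2\eta w,\qquad w_3\le8C^3\eta w.$$
The new total is at most $12C^3\eta w=w/2$. Since $w$ is an integer, the algorithm terminates.

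The values of $w$ over all steps sum to $O(\|z\|)$, where $z$ is the input. This bounds the norm of the output chain. Each step meets $O(w/n)$ heavy lines, so step 1 adds $O(\varepsilon n)$ vertices over the whole run. Each output set is the closure of the input set together with these vertices, and Lemma 3 bounds its size. The last assertion holds because all the projections are chain maps. ∎

Given closed sets $S=(S_1,S_2,S_3)$, call a basis element of $\mathfrak C_i$ *inner* if it belongs to $\mathfrak C_i(S_i)$. Let $\mathfrak F_l(S)$ be the subcomplex of $\mathfrak C$ spanned by the basis tensors with at least $l$ inner factors. For small sets, $\mathfrak F_1$ lives on a few planes, and $\mathfrak F_2$ lives on the lines through a small box.

**Proposition 2.** Let $\varepsilon>0$ be sufficiently small. Every cycle $z$ of $\mathfrak C$ with $\|z\|\le\varepsilon n^2$ is homologous to a cycle in $\mathfrak F_2(T)$ of norm $O(\varepsilon n^2)$, for some closed sets $T_i$ of size $O(\varepsilon n)$.

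*Proof.* Apply Lemma 4 with empty sets and three outer pieces. This gives closed sets $S_i$ of size $O(\varepsilon n)$ and a homologous cycle $z'\in\mathfrak F_1(S)$ of norm $O(\varepsilon n^2)$.

The complex $\mathfrak F_1(S)/\mathfrak F_2(S)$ is the direct sum of three products of pieces. In the $i$th summand, piece $i$ is inner and the other two are outer. Apply Lemma 4, with a constant multiple of $\varepsilon$, to the image of $z'$ in each summand. Extend the three output chains by zero, and add their boundaries in $\mathfrak C$ to $z'$. The resulting cycle $z''\in\mathfrak F_1(S)$ has norm $O(\varepsilon n^2)$.

Let $T_j$ be the closure of the union of the three output sets in direction $j$. It has size $O(\varepsilon n)$ by Lemma 3. Consider a basis tensor that occurs in $z''$ and does not lie in $\mathfrak F_2(S)$. It belongs to one summand, say the $i$th, so its $i$th factor is inner. By Lemma 4, another of its factors is inner for the output sets of that summand. Hence $z''\in\mathfrak F_2(T)$. ∎

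### E. Cycles supported on lines

To separate parallel lines from one another, we contract the inner pieces. The contraction has to be bounded in norm, which we achieve by choosing it at random.

**Lemma 5.** Let $T\subseteq V_i$ be closed, with $|T|\le\alpha n$. There is a random $R$-linear map $h:R^{V_i}\to R^{T^\circ}$ such that $hA_i$ is the identity on $R^{T^\circ}$, and $\mathbb E\|h\delta_v\|\le2$ for every $v$.

*Proof.* By repeated use of (4), order $T^\circ$ as $u_1,u_2,\dots$ so that $\Gamma[u_j]$ has at most ten elements in $\bigcup_{l>j}\Gamma[u_l]$. The sets
$$Q_j=\Gamma(u_j)\setminus\bigcup_{l>j}\Gamma[u_l]$$
are pairwise disjoint and have size at least $\Delta_i/2$. Choose $v_j\in Q_j$ uniformly and independently.

The matrix $G_{lj}=(A_i)_{v_lu_j}$ is lower triangular with unit diagonal, and its entries lie in $\{0,1,t\}$. Define $hf=G^{-1}(f(v_l))_l$. Then $hA_i$ is the identity on $R^{T^\circ}$.

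Expand $G^{-1}=\sum_{p\ge0}(G+I)^p$. This bounds $\|h\delta_v\|$ by the sum of $16^p$ over all sequences $j_0<\dots<j_p$ with $v_{j_0}=v$ and $v_{j_{q+1}}\in\Gamma[u_{j_q}]$ for all $q<p$. At most one $j_0$ has $v\in Q_{j_0}$. For every $j$,
$$\sum_{l>j}\Pr\big[v_l\in\Gamma[u_j]\big]\le\frac2{\Delta_i}\sum_{l>j}|Q_l\cap\Gamma[u_j]|\le\frac{20}{\Delta_i}.$$
By independence, $\mathbb E\|h\delta_v\|\le\sum_{p\ge0}(320/\Delta_i)^p\le2$. ∎

**Proposition 3.** There is $\varepsilon>0$, independent of $m$, such that every cycle of $\mathfrak C$ of norm at most $\varepsilon n^2$ is a boundary.

*Proof.* By Proposition 2, it suffices to treat a cycle $z\in\mathfrak F_2(T)$ with $\|z\|=O(\varepsilon n^2)$ and $|T_i|\le\alpha n$. Take independent maps $h_1,h_2,h_3$ from Lemma 5.

Let $\Pi_i$ act on $\mathfrak C_i$ by $I+h_iA_i$ in degree 1 and by $I+A_ih_i$ in degree 0. This is a chain map homotopic to the identity. In degree 1 it annihilates $R^{T_i^\circ}$. In degree 0 it maps $R^{T_i}$ into the module
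$$\mathcal M_i=R^{T_i}\cap\ker h_i,$$
because $h_iA_ih_i=h_i$.

The cycle $\tilde z=(\Pi_1\otimes\Pi_2\otimes\Pi_3)z$ is homologous to $z$. By independence and submultiplicativity, $\mathbb E\|\tilde z\|=O(\|z\|)$. Fix an outcome with $\|\tilde z\|=O(\varepsilon n^2)$. We show that $\tilde z=0$.

A basis tensor occurring in $z_j$ is annihilated if its $j$th factor is inner. Otherwise both of its other factors are inner. So for $i\ne j$, every line of $\tilde z_j$ in direction $i$ belongs to $\mathcal M_i$. The cycle equation
$$A_i\tilde z_i=\sum_{j\ne i}A_j\tilde z_j\tag{10}$$
then shows that $A_iy\in\mathcal M_i$ for every line $y$ of $\tilde z_i$ in direction $i$.

Call such a line $y$ *essential* if it is nonzero. Let $\ell$ be the total number of essential lines in the three directions, and suppose that $\ell>0$.

*Every essential line has $|y|>\alpha n$.* Suppose not, and put $U=\operatorname{supp}y\setminus T_i^\circ$. If $U$ is nonempty, (4) gives $u\in U$ such that $\Gamma[u]$ has at most ten elements in $\Gamma[U\setminus\{u\}]$. Since $T_i$ is closed, $\Gamma[u]$ has fewer than ten elements in $T_i$. Choose a neighbor $v$ of $u$ outside both sets. Then $(A_iy)(v)=y(u)\ne0$, which contradicts $A_iy\in R^{T_i}$. Hence $U$ is empty, and $y=h_iA_iy=0$, again a contradiction.

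*Every essential line has $|A_iy|\le\ell$.* For definiteness let $y=\tilde z_1(\cdot,v_2,v_3)$. If $(A_1y)(v)\ne0$, then (10) shows that $\tilde z_2(v,\cdot,v_3)$ or $\tilde z_3(v,v_2,\cdot)$ is essential. Different vertices $v$ give different lines.

By (A3), each of the $\ell$ essential lines has norm at least $\beta n^2/\ell$. They share no entries of $\tilde z$, so $\|\tilde z\|\ge\beta n^2$. For small $\varepsilon$ this contradicts $\|\tilde z\|=O(\varepsilon n^2)$. Thus $\ell=0$ and $\tilde z=0$. ∎

## IV. Results

In this section we first deduce the conjecture of Ref. [7], and then return to the Chamon code.

### A. Constant-rate XYZ product codes

**Theorem 1.** For every integer $r\ge3$ there are constants $c_r>0$ and $w_r$ with the following property. For all large $m$, there are binary $m\times rm$ matrices $H_1,H_2,H_3$, with row and column weights at most $w_r$, whose XYZ product code satisfies
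$$N=(r^3+3r)m^3,\qquad\frac kN\ge\frac{(r-1)^3}{r^3+3r},\qquad c_rN^{2/3}\le d\le N^{2/3}.$$
In particular, there are LDPC XYZ product codes of distance $\Theta(N^{2/3})$ whose rate exceeds any prescribed constant below one.

*Proof.* Take the matrices fixed after (8). Property (A1) bounds their row and column weights, and so the code is LDPC. Eq. (1) gives $N$ and $k$. By Lemma 1 and Proposition 3, every logical operator has weight greater than $\varepsilon n^2/2$. Since $n^3\ge N$, we may take $c_r=\varepsilon/2$.

For the upper bound we use the two-dimensional operators of Refs. [6,7]. Since $\dim\ker H_2>rm/2$, there are $f,f'\in\ker H_2$ with $f\cdot f'=1$. Choose nonzero $f_1\in\ker H_1$ and $f_3\in\ker H_3$, and choose $u\in\operatorname{supp}f_1$ and $v\in\operatorname{supp}f_3$. The operators
$$X^{\delta_u\otimes f\otimes f_3}\qquad\text{and}\qquad Z^{f_1\otimes f'\otimes\delta_v}$$
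have zero syndrome and anticommute with each other. So both are logical operators, and $d\le(rm)^2\le N^{2/3}$. ∎

### B. Chamon code

The following operator is a closed flexible string of the type found in Ref. [13]. We write it out for the block lengths studied in Ref. [11].

**Proposition 4.** For $L\ge3$, the Chamon code with block lengths $L-1,L,L+1$ has $d\le8L$.

*Proof.* The Tanner graphs are cycles of lengths $2L-2$, $2L$ and $2L+2$. Identify binary arrays with elements of
$$\mathbb F_2[a,b,c]/(a^{2L-2}+1,\ b^{2L}+1,\ c^{2L+2}+1),$$
so that the qubits are the monomials of even total degree. Then $D_1=a+a^{-1}$, $D_2=b+b^{-1}$ and $D_3=c+c^{-1}$. Put
$$z_1=(1+bc)\sum_{j=0}^{2L-3}(a/b)^j,\qquad z_3=(b/a+b^2)\sum_{j=0}^{2L+1}(b/c)^j,\qquad z_2=z_1+z_3.$$
This triple describes a Pauli operator of weight at most $|z_1|+|z_3|\le8L$.

We have $D_1+D_2=(a^{-1}+b)(1+a/b)$ and $D_2+D_3=(b^{-1}+c)(1+b/c)$. The sums telescope, giving
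$$(D_1+D_2)z_1=(a^{-1}+b)(1+bc)(1+b^2)=(D_2+D_3)z_3.$$
So the syndrome is zero.

Finally, consider the sum of the coefficients of the monomials $a^0b^jc^l$ with $j$ and $l$ even. It vanishes on every multiple of $D_2+D_3$, and it equals one on $z_1$. By (2), the operator is not a product of generators. ∎

This family therefore has distance $O(N^{1/3})$. The upper bounds computed in Ref. [11] are unaffected, but $L(L-1)$ exceeds the distance for every $L\ge10$. For the pairwise coprime lengths $9,10,11$ we get $d\le80<90$, so the formula in Theorem 3 of Ref. [12] does not hold in general.

## V. Conclusion

We have proved that LDPC XYZ product codes attain distance $\Theta(N^{2/3})$ with rate arbitrarily close to one, which settles the conjecture of Leverrier, Apers and Vuillot. The proof rests on two features of the classical codes. Expansion at three separated degrees moves every light cycle onto lines, and property (A3) rules out a light nontrivial cycle on lines.

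The classical codes are obtained by a random choice. The generator weights given by (8) are constant but extremely large, so the result is asymptotic. We leave open whether the same distance can be reached with explicit matrices, with small weights, or with XYZ product codes that are geometrically local in three dimensions.

## References

[1] D. Gottesman, *Stabilizer codes and quantum error correction*, Ph.D. thesis, Caltech (1997).

[2] U. Kapshikar and S. Kundu, On the hardness of the minimum distance problem of quantum codes, IEEE Trans. Inf. Theory **69**, 6293 (2023).

[3] J.-P. Tillich and G. Zémor, Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength, IEEE Trans. Inf. Theory **60**, 1193 (2014).

[4] P. Panteleev and G. Kalachev, Asymptotically good quantum and locally testable classical LDPC codes, STOC (2022).

[5] A. Leverrier and G. Zémor, Quantum Tanner codes, FOCS (2022).

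[6] D. Maurice, Ph.D. thesis, Université Pierre et Marie Curie (2014).

[7] A. Leverrier, S. Apers and C. Vuillot, Quantum XYZ product codes, Quantum **6**, 766 (2022).

[8] N. P. Breuckmann and J. N. Eberhardt, Quantum low-density parity-check codes, PRX Quantum **2**, 040101 (2021).

[9] V. V. Albert and P. Faist, *Handbook of Error-Correcting Codes*, arXiv:2606.11484.

[10] C. Chamon, Quantum glassiness in strongly correlated clean systems: an example of topological overprotection, Phys. Rev. Lett. **94**, 040402 (2005).

[11] Z. Liang, Z. Wang, Z. Yi, Y. Wu, C. Qiu and X. Wang, Determining the upper bound of code distance of quantum stabilizer codes through Monte Carlo method based on fully decoupled belief propagation, arXiv:2402.06481.

[12] J. Zhao, Y.-C. Wu and G.-P. Guo, Quantum memory error correction computation based on Chamon model, arXiv:2303.05267.

[13] S. Bravyi, B. Leemhuis and B. M. Terhal, Topological order in an exactly solvable 3D spin model, Ann. Phys. **326**, 839 (2011).

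[14] A. Leverrier, J.-P. Tillich and G. Zémor, Quantum expander codes, FOCS (2015).

[15] T.-C. Lin and M.-H. Hsieh, Good quantum LDPC codes with linear time decoder from lossless expanders, arXiv:2203.03581.

[16] I. Cohen, I. Leigh, A. Reiner, A. Ta-Shma and E. Tzalik, Good quantum locally testable codes from lossless cubical complexes, arXiv:2610.00525.

[17] M. Alekhnovich and A. A. Razborov, Lower bounds for polynomial calculus: non-binomial case, FOCS (2001).

[18] G. Kalachev and P. Panteleev, Maximally extendable product codes are good coboundary expanders, arXiv:2501.01411.

[19] O. Geil and T. Høholdt, Footprints or generalized Bezout's theorem, IEEE Trans. Inf. Theory **46**, 635 (2000).
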